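\documentclass[12pt, letterpaper]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\kk}{\mathfrak{k}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Instability of Einstein-Yang-Mills Equilibria]{Linear Instability of Spherical Einstein-Yang-Mills Solitons and Black Holes for Every Compact Gauge Group and Every Symmetry Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study static, spherically symmetric, magnetic solitons and black holes of the Einstein-Yang-Mills system with cosmological constant $\Lambda\geq0$. We prove that every such solution which is not an embedded Abelian one has an exponentially growing mode. The compact gauge group and the action of the rotations on the bundle are arbitrary. This removes the genericity, charge and decay hypotheses from the instability theorem of Brodbeck and Straumann. We also determine which Abelian solutions have spherical growing modes.
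\end{abstract}

\maketitle

\section{Introduction}

A basic question in general relativity is which fields can form a stable static body, or stable hair outside a black hole. The Einstein-Yang-Mills system (EYM) is a standard test case. For the gauge group $SU(2)$ it has the solitons of Bartnik and McKinnon \cite{BM} and the colored black holes (see \cite{Bi1} and the review \cite{VG}). Their existence is proved in \cite{SWYM} and \cite{BFM}, among others. Larger groups give many more solutions, including charged and extremal black holes \cite{KKS}. All solutions with non-Abelian hair are expected to be unstable (see \cite{SW}, \cite{VG}).

For $SU(2)$ the spherical perturbations split into a gravitational sector and a sphaleron sector. Growing modes in the gravitational sector were found numerically by Straumann and Zhou \cite{SZ}. Those in the sphaleron sector are known analytically and are counted in \cite{VBLS}.

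For a general compact group $G$, the rotations can act on the bundle in many ways. The action is described by an element $h$ of the Lie algebra, and is called \emph{generic} if $h$ lies in an open Weyl chamber. The main result in this setting is due to Brodbeck and Straumann \cite{BS}. For $\Lambda=0$ they proved instability in the sphaleron sector under three assumptions:
\begin{itemize}
\item the action is generic;
\item the gauge field amplitudes converge at infinity faster than $r^{-1/2}$;
\item a soliton has no magnetic charge, and for a black hole every amplitude that is present has nonzero limits at the horizon and at infinity.
\end{itemize}
Genericity is a strong restriction. For example, the action for an $SU(n)$ soliton comes from a representation of $SU(2)$ on $\mathbb{C}^n$. It is generic only if this representation is irreducible, or is the sum of two irreducible ones whose dimensions have opposite parity. The static equations for the other actions are studied in \cite{OK} and \cite{BFO}, but to our knowledge their stability problem has remained open. For $\Lambda>0$, instability is known for $SU(2)$ (\cite{TMT}, \cite{BHLSV}). For $\Lambda<0$ there are stable solutions (\cite{W}, \cite{BW}).

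In this paper we remove all three assumptions and allow any $\Lambda\geq0$. We prove that every spherical magnetic equilibrium that is not Abelian has a growing mode (Theorem \ref{main}). Horizons may be degenerate, and at infinity we only assume that the mass is finite. We also bound the number of modes and the growth rate from below. The Abelian case is decided in Theorem \ref{abelian}. We do not treat non-Abelian electric fields, or the closed and ``bag of gold'' geometries of \cite{BHLSV}, in which the area radius is not a coordinate.

The main difficulty is that for a non-generic action the residual gauge group is non-Abelian. The splitting into two sectors and the trial function of \cite{BS}, which are built root by root, are then unavailable. We use instead the trial function $rNw'$, where $w$ is the gauge field amplitude, $r$ is the area radius and $N$ is the lapse. It is the variation of $w$ produced by multiplying the spatial metric by $(1+\varepsilon N)^4$, so it is a relativistic form of the dilation in Derrick's argument \cite{D} (compare \cite{Bi2} for Yang-Mills-dilaton theory in flat space). The radial pulsation operator acts on this function as multiplication by an explicit scalar (Lemma \ref{identity}). A monotonicity formula shows that the scalar is negative (Lemma \ref{positivity}). Neither step uses the structure of $G$.

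Let $\mathfrak{g}$ be the Lie algebra of $G$, with an invariant inner product $\la\cdot,\cdot\ra$ that absorbs the coupling constants. The system EYM for a metric $g$ and a connection $A$ with curvature $F$ is
\begin{equation}
R_{ij}-\tfrac12Rg_{ij}+\Lambda g_{ij}=2\la F_{ik},F_j{}^k\ra-\tfrac12g_{ij}\la F_{kl},F^{kl}\ra,\qquad d_A{*F}=0 .
\end{equation}

Section 2 gives the spherically reduced equations. In Section 3 we define the equilibria, linearize, and state the theorems. Section 4 describes the behavior at the center, at horizons and at infinity. In Section 5 we reduce spectral stability to the sign of a self-adjoint operator. Section 6 contains the proof of instability, and Section 7 treats the Abelian equilibria. Two computations are left to the appendices.

\section{Coordinates and Symmetry}

We write the metric as
\begin{equation}
-\sigma^2\mu\,dt^2+\mu^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad \mu=1-\frac{2m}{r},
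\end{equation}
and set $\alpha=\sigma\mu$ and $N=\sqrt{\sigma\alpha}$. An action of $SU(2)$ on the bundle that covers the rotations is determined by some $h\in\mathfrak{g}$ with $\exp(4\pi h)=1$. Put
$$J=\operatorname{ad}h,\qquad \kk=\ker J,\qquad V=\ker(J^2+1).$$
In the temporal gauge, the invariant connections are (see \cite{BS}, \cite{OK})
\begin{equation}\label{ansatz}
A=c\,dr+w\,d\theta+(Jw\sin\theta+h\cos\theta)\,d\varphi,\qquad c(t,r)\in\kk,\quad w(t,r)\in V .
\end{equation}
Let $D=\partial_r+[c,\cdot\,]$, let a subscript $\kk$ denote the orthogonal projection onto $\kk$, and define
\begin{equation}
P(w)=\tfrac12\big|[w,Jw]-h\big|^2+P_0 .
\end{equation}
Here $P_0=0$, except in the remark below. We write $\nabla P$ and $P''$ for the gradient and the Hessian on $V$. Since $P$ is invariant under $\kk$,
\begin{equation}\label{Pinv}
\la\nabla P(w),[\chi,w]\ra=0\qquad(\chi\in\kk).
\end{equation}
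The Einstein equations become
\begin{align}
m'&=\mu|Dw|^2+\frac{P}{r^2}+\frac{\Lambda r^2}{2}+\frac{|\dot w|^2}{\sigma\alpha}+\frac{r^2|\dot c|^2}{2\sigma^2},\label{E1}\\
\dot m&=2\mu\la\dot w,Dw\ra,\qquad \frac{\sigma'}{\sigma}=\frac2r\Big(|Dw|^2+\frac{|\dot w|^2}{\alpha^2}\Big),\label{E2}
\end{align}
and the Yang-Mills equations become
\begin{gather}
\partial_t\Big(\frac{\dot w}{\alpha}\Big)=D(\alpha Dw)-\frac{\sigma}{2r^2}\nabla P,\qquad
\partial_t\Big(\frac{r^2\dot c}{\sigma}\Big)=-2\alpha[w,Dw]_\kk,\label{Y1}\\
D\Big(\frac{r^2\dot c}{\sigma}\Big)+\frac2\alpha[w,\dot w]_\kk=0 .\label{Y2}
\end{gather}
The angular Einstein equation follows from these by the Bianchi identity.

\textit{Remark.} In \cite{BS} a static solution may also carry a Coulomb field $\sigma q/r^2$, where $q\in\kk$ commutes with every $w(r)$. In that case we replace $G$ by the centralizer of $q$ and take perturbations with $c\perp q$. The only change in the equations is that $P_0=|q|^2/2$. We allow any constant $P_0\geq0$ below. The perturbations we construct satisfy $c\perp q$, because commutators are orthogonal to the center. So Theorem \ref{main} covers these solutions as well.

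\section{Equilibrium, Linearization and Main Result}

For a static solution we can take $c=0$. Write $v=w'$ and $\gamma=|v|^2$. The static equations are
\begin{gather}
m'=\mu\gamma+\frac{P}{r^2}+\frac{\Lambda r^2}{2},\qquad \sigma'=\frac{2\sigma\gamma}{r},\label{S1}\\
(\alpha v)'=\frac{\sigma}{2r^2}\nabla P(w),\qquad [w,v]_\kk=0 .\label{S2}
\end{gather}
The last equation says that $\la v,[\chi,w]\ra=0$ for all $\chi\in\kk$.

Let $\Lambda\geq0$. An \emph{equilibrium} is a smooth solution of \eqref{S1}--\eqref{S2} on an interval $(r_0,r_1)$, with $\mu>0$, $\sigma>0$ and $\sigma$ bounded, such that each endpoint is of one of the following types.
\begin{itemize}
\item[(C)] \emph{Regular center}: $r_0=0$, and the metric, the bundle with its action, and the connection extend smoothly to the center.
\item[(H)] \emph{Horizon}: the endpoint is finite and positive, $\mu\to0$ and $\mu\gamma\to0$ there, and $w$ stays bounded.
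\item[(F)] \emph{Flat infinity}: $r_1=\infty$, $\Lambda=0$ and $m$ is bounded.
\end{itemize}
Type (H) includes event and cosmological horizons, degenerate or not. If $w$ is constant, then $\sigma$ is constant and
$$\mu=1-\frac{2M}{r}+\frac{2P(w)}{r^2}-\frac{\Lambda r^2}{3}$$
for some constant $M$. This is the Reissner-Nordstr\"om(-de Sitter) family, and we call such an equilibrium \emph{Abelian}.

Let $b=\delta c$ and $u=\delta w$. As in \cite{SZ} and \cite{BS}, the equations \eqref{E2} determine the perturbation of the metric:
\begin{equation}\label{dmetric}
\delta m=2\mu\la v,u\ra,\qquad (\delta\sigma/\sigma)'=\frac4r\la v,u'\ra .
\end{equation}
The linearization of \eqref{E1} reads $(\sigma\,\delta m)'=2\alpha\la v,u'\ra+\sigma\la\nabla P,u\ra/r^2$, and it holds automatically by \eqref{S2}. In the first equation of \eqref{Y1}, the terms that contain $\delta m$ or $\delta\sigma$ add up to
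$$\frac{4\alpha}{r}\la v,u'\ra v-\Big(\frac{4\alpha}{r}\la v,u\ra v\Big)'=-\Gamma u,\qquad \Gamma:=\Big(\frac{4\alpha}{r}\,v\otimes v\Big)' .$$
They do not enter the other Yang-Mills equations. So the linearized system is
\begin{gather}
\frac{\ddot u}{\alpha}=\big(\alpha(u'+[b,w])\big)'+\alpha[b,v]-\frac{\sigma}{2r^2}P''u-\Gamma u,\label{L1}\\
\frac{r^2\ddot b}{2\sigma}=-\alpha\big([w,u'+[b,w]]+[u,v]\big)_\kk,\label{L2}\\
\Big(\frac{r^2\dot b}{\sigma}\Big)'+\frac2\alpha[w,\dot u]_\kk=0 .\label{L3}
\end{gather}

This system is singular at $r=0$, so we rewrite it in three dimensions. Let $\Sigma$ be the slice $t=0$, including the center in case (C) and excluding the horizons. We give $\Sigma$ the optical metric
$$\hat g=\alpha^{-2}dr^2+N^{-2}r^2(d\theta^2+\sin^2\theta\,d\varphi^2).$$
From now on all norms and adjoints on $\Sigma$ refer to $\hat g$. We identify the pair $(b,u)$ with the invariant $1$-form $a=b\,dr+u\,d\theta+Ju\sin\theta\,d\varphi$. Let $X$ be the space of invariant square integrable $1$-forms with values in the adjoint bundle. Define
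\begin{equation}
\mathcal{L}=d_A^*d_A+\mathcal{R}+\mathcal{G},\qquad \la\mathcal{R}a,a\ra=\la F,[a\wedge a]\ra,\qquad \mathcal{G}(b,u)=(0,\alpha\Gamma u),
\end{equation}
where $\mathcal{R}$ is symmetric. By Appendix A,
\begin{equation}\label{norm}
\|a\|^2=8\pi\int\Big(\frac{r^2|b|^2}{2\sigma}+\frac{|u|^2}{\alpha}\Big)dr ,
\end{equation}
and for smooth compactly supported $a$ we have $\la\mathcal{L}a,a\ra_X=8\pi Q(a)$, where
\begin{equation}\label{Q}
Q(a)=\int\Big(\alpha|u'+[b,w]|^2+2\alpha\la v,[b,u]\ra+\frac{\sigma}{2r^2}\la P''u,u\ra+\la\Gamma u,u\ra\Big)dr .
\end{equation}
Hence \eqref{L1}--\eqref{L3} is the system
\begin{equation}\label{lin}
\ddot a+\mathcal{L}a=0,\qquad d_A^*\dot a=0 .
\end{equation}

A \emph{growing mode} is a distributional solution of \eqref{lin} on $\Sigma$ of the form $e^{\lambda t}a$, where $\operatorname{Re}\lambda>0$ and $a\neq0$ lies in the complexification of $X$. Its electric field $\dot a$ is nonzero, so it is not a gauge transformation. Adding a gauge-fixing term, as in \cite{BS}, we set
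$$\mathcal{H}=\mathcal{L}+d_Ad_A^* .$$

\begin{theorem}\label{criterion}
For every equilibrium, $\mathcal{H}$ is self-adjoint on $X$ and bounded below, and its negative spectrum consists of isolated eigenvalues of finite multiplicity. The growing modes are exactly the functions $e^{\lambda t}a$ with $\lambda>0$, $a\neq0$ and $\mathcal{H}a=-\lambda^2a$. They are $C^1$ on $\Sigma$ and smooth for $r_0<r<r_1$.
\end{theorem}

To state the main result we introduce the Komar mass $K$ and a function $\Phi$:
\begin{equation}\label{KPhi}
K=\frac{r^2NN'}{\sigma},\qquad \Phi=r^2K^2+2\alpha r^3(2K-\sigma m)+2\Lambda\sigma\alpha r^6 .
\end{equation}

\begin{theorem}\label{main}
Let $G$ be any compact group, let the action $h$ be arbitrary, and let $\Lambda\geq0$. Every equilibrium that is not Abelian has a growing mode. More precisely:

(i) The number of linearly independent growing modes is at least the number of connected components of $\{r: w'(r)\neq0\}$.

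(ii) We have $\Phi>0$ wherever $w'\neq0$. If $\int\sigma r^2\gamma\,dr<\infty$, then the largest growth rate satisfies
$$\lambda^2\ \geq\ \frac{\int\sigma\gamma\,\Phi\,r^{-4}\,dr}{\int\sigma\gamma\,r^2\,dr}\ >\ 0 .$$

(iii) There are smooth initial data, compactly supported in $r_0<r<r_1$, for which a solution of \eqref{lin} has exponentially growing electric field $\|\dot a(t)\|$.
\end{theorem}

\begin{theorem}\label{abelian}
An Abelian equilibrium has a growing mode if and only if $P''(w)$ has a negative eigenvalue.
\end{theorem}

Thus the only equilibria without spherical growing modes are the Abelian ones with $P''(w)\geq0$.

\section{Boundary Conditions}

We first collect the equations satisfied by $K$.

\begin{lemma}\label{komar}
Every equilibrium satisfies
\begin{gather}
\alpha'=\frac{2K}{r^2}-\frac{2\alpha\gamma}{r}=\frac\sigma r\Big(1-\mu-\frac{2P}{r^2}-\Lambda r^2\Big),\label{K1}\\
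K=\sigma m+2r\alpha\gamma-r\sigma m'=\sigma m+r\alpha\gamma-\frac{\sigma P}{r}-\frac{\Lambda\sigma r^3}{2},\label{K2}\\
K'=2\sigma m'-2\Lambda\sigma r^2=\frac2r(\sigma m-K)+4\alpha\gamma-2\Lambda\sigma r^2 .\label{K3}
\end{gather}
\end{lemma}

\begin{proof}
From $N^2=\sigma\alpha$ and \eqref{S1} we get $K=r^2\alpha'/2+r\alpha\gamma$. Differentiating $\alpha=\sigma(1-2m/r)$ gives $\alpha'=2\alpha\gamma/r+2\sigma m/r^2-2\sigma m'/r$. These two formulas and \eqref{S1} give \eqref{K1} and \eqref{K2}.

Pairing \eqref{S2} with $v$ gives $\sigma(P(w))'=r^2\big((\alpha\gamma)'+\alpha'\gamma\big)$. We now differentiate the last expression in \eqref{K2}. The explicit factors $\sigma$ contribute $(2\gamma/r)(K-r\alpha\gamma)=r\alpha'\gamma$. This cancels $r(\alpha\gamma)'-\sigma(P(w))'/r=-r\alpha'\gamma$. What remains is
$$K'=\sigma m'+\alpha\gamma+\frac{\sigma P}{r^2}-\frac32\Lambda\sigma r^2=2\sigma m'-2\Lambda\sigma r^2 .$$
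The second form of \eqref{K3} follows from \eqref{K2}.
\end{proof}

\begin{lemma}\label{ends}
The manifold $(\Sigma,\hat g)$ is complete. The functions $|F|_{\hat g}$ and $|\alpha\Gamma|$ are bounded, and they tend to zero at the endpoints of type (H) and (F). At a regular center, $\gamma=O(r^2)$ and $P=O(r^4)$.
\end{lemma}

\begin{proof}
By Appendix A, $|F|^2_{\hat g}\leq2N^4(\mu\gamma/r^2+P/r^4)$. Expanding the derivative that defines $\Gamma$ and using \eqref{S2}, we find
\begin{equation}\label{Gamma}
\Gamma=\frac4r\Big(\frac{\sigma}{2r^2}\big(\nabla P\otimes v+v\otimes\nabla P\big)-\Big(\alpha'+\frac\alpha r\Big)v\otimes v\Big).
\end{equation}

(C) The scalar curvature $4m'/r^2$ of the slice is bounded. Hence $\gamma=O(r^2)$ and $P=O(r^4)$. It follows that $w$ is bounded and $|\nabla P|\leq C\sqrt P=O(r^2)$. So $\Gamma$ is bounded near the center.

(H) Near the endpoint $r_i$, the functions $m'$, $\mu'$ and $\alpha'$ are bounded. Thus $\alpha\leq C|r-r_i|$ and $\int dr/\alpha$ diverges. Moreover $N$, $\alpha|v|$ and $\alpha\gamma$ tend to zero. This gives the two limits.

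(F) Here $\mu\to1$, so $\int^\infty dr/\alpha=\infty$. Also $\int^\infty(\gamma+P/r^2)\,dr<\infty$, because $m$ is bounded. By the Cauchy-Schwarz inequality $|w|=o(r^{1/2})$, and therefore $P=o(r^2)$ and $\nabla P=o(r^{3/2})$. By \eqref{K3}, $K$ is bounded, and then \eqref{K2} shows that $\gamma\to0$. The two limits follow from \eqref{K1} and \eqref{Gamma}.

Since $\int dr/\alpha$ is the radial distance of $\hat g$, we have also proved completeness.
\end{proof}

\section{Linear Stability Criterion}

In this section we prove Theorem \ref{criterion}. Let $\Delta_A=d_A^*d_A+d_Ad_A^*$. On a complete manifold, the square of the symmetric Dirac operator $d_A+d_A^*$ is essentially self-adjoint on smooth compactly supported forms \cite{Ch}. This square differs from $\Delta_A$ by terms bounded by $C|F|$. By Lemma \ref{ends}, $\Delta_A$ is therefore essentially self-adjoint in each degree. It is nonnegative and commutes with the rotations, so it restricts to the invariant forms.

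\begin{lemma}\label{spectrum}
The operator $\mathcal{H}=\Delta_A+\mathcal{R}+\mathcal{G}$ is self-adjoint on the domain of $\Delta_A$ in $X$. It is bounded below, and its essential spectrum lies in $[0,\infty)$.
\end{lemma}

\begin{proof}
The operator $\mathcal{R}+\mathcal{G}$ is symmetric. By Lemma \ref{ends} it is pointwise bounded by a bounded function that tends to zero at the ends of $\Sigma$. Interior elliptic estimates and Rellich's theorem show that $(\mathcal{R}+\mathcal{G})(\Delta_A+1)^{-1}$ is compact. The claim follows from Weyl's theorem \cite{RS}.
\end{proof}

The next lemma shows that the gauge-fixing term creates no spurious modes.

\begin{lemma}\label{gauss}
Let $z>0$ and let $a$ be in the domain of $\mathcal{H}$. If $d_A^*(\mathcal{H}+z)a=0$, then $d_A^*a=0$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth, compactly supported, invariant section. It is represented by a function $\chi(r)\in\kk$, and $d_A\chi=(\chi',[w,\chi])$. By \eqref{S2}, $A$ is a Yang-Mills connection on $(\Sigma,\hat g)$. Gauge invariance of that equation gives $(d_A^*d_A+\mathcal{R})d_A\chi=0$. By \eqref{Pinv} and \eqref{S2}, the vector $[w,\chi]$ is orthogonal to $\nabla P$ and to $v$. So \eqref{Gamma} gives $\mathcal{G}d_A\chi=0$. Therefore $\mathcal{H}d_A\chi=d_A\Delta_A\chi$, and
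$$0=\la(\mathcal{H}+z)a,d_A\chi\ra=\la d_A^*a,(\Delta_A+z)\chi\ra .$$
Here $d_A^*a\in L^2$, because $a$ is in the domain of $\Delta_A$. By essential self-adjointness, the sections $(\Delta_A+z)\chi$ are dense among the invariant $L^2$ sections. Hence $d_A^*a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The spectral statements follow from Lemma \ref{spectrum}. If $\mathcal{H}a=-\lambda^2a$ with $\lambda>0$, then Lemma \ref{gauss} with $z=\lambda^2$ gives $d_A^*a=0$. So $\mathcal{L}a=-\lambda^2a$, and $e^{\lambda t}a$ solves \eqref{lin}.

Conversely, a growing mode satisfies $d_A^*a=0$, and hence $\mathcal{H}a=-\lambda^2a$ in distributions. By essential self-adjointness, $a$ lies in the domain of $\mathcal{H}$. So $\lambda^2$ is real, and $\lambda>0$.

Finally, $|\Delta_Aa|\leq C|a|$, so elliptic regularity gives $a\in W^{2,p}_{loc}(\Sigma)$ for all $p<\infty$. Away from the center the coefficients are smooth, and so is $a$.
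\end{proof}

\section{Linear Instability}

For $b=0$, the form \eqref{Q} is the quadratic form of the radial operator
\begin{equation}
Lu=-(\alpha u')'+\frac{\sigma}{2r^2}P''(w)u+\Gamma u
\end{equation}
with respect to $dr$. The proof of Theorem \ref{main} rests on the following identity.

\begin{lemma}\label{identity}
The function $u_0=rNv$ satisfies
$$Lu_0=-\frac{\Phi}{\alpha r^6}\,u_0 .$$
\end{lemma}

\begin{proof}
Multiply the first equation of \eqref{S2} by $r^2/\sigma$ and differentiate. This gives
$$\frac{\sigma}{2r^2}P''v=(\alpha v)''+\frac2r(1-\gamma)(\alpha v)' .$$
From the definition of $\Gamma$,
$$\Gamma v=\Big(\frac{4\alpha}{r}\Big)'\gamma v+\frac{4\alpha}{r}\Big(\gamma v'+\frac{\gamma'}{2}v\Big).$$
So for any scalar function $\xi$ the terms with $v''$ cancel in $L(\xi v)$. We obtain $L(\xi v)=C_1v'+C_0v$, where
\begin{align*}
C_1&=-2\alpha\xi'+\xi\Big(\alpha'+\frac{2\alpha(1+\gamma)}{r}\Big),\\
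C_0&=-(\alpha\xi')'+\xi\Big(\alpha''+\frac{2(1+\gamma)\alpha'}{r}+\frac{2\alpha\gamma'}{r}-\frac{4\alpha\gamma}{r^2}\Big).
\end{align*}
Now take $\xi=rN$. By the definition of $K$,
\begin{equation}\label{xi}
\alpha\xi'=\xi\Big(\frac{K}{r^2}+\frac\alpha r\Big).
\end{equation}
Together with \eqref{K1}, this shows that $C_1=0$.

To compute $C_0$, we differentiate the relation $\alpha'+2\alpha\gamma/r=2K/r^2$. It shows that the bracket in $C_0$ equals $(2K/r^2)'+2\alpha'/r-2\alpha\gamma/r^2$. By \eqref{xi},
$$(\alpha\xi')'=\xi\Big[\Big(\frac{K}{r^2}+\frac\alpha r\Big)'+\frac1\alpha\Big(\frac{K}{r^2}+\frac\alpha r\Big)^2\Big].$$
We subtract, and then use \eqref{K1} and \eqref{K3} in turn:
\begin{align*}
\frac{C_0}{\xi}&=\frac{K'}{r^2}-\frac{4K}{r^3}+\frac{\alpha'}{r}-\frac{2\alpha\gamma}{r^2}-\frac{K^2}{\alpha r^4}
=\frac{K'}{r^2}-\frac{2K}{r^3}-\frac{4\alpha\gamma}{r^2}-\frac{K^2}{\alpha r^4}\\
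&=\frac{2\sigma m-4K}{r^3}-2\Lambda\sigma-\frac{K^2}{\alpha r^4}=-\frac{\Phi}{\alpha r^6}.\qedhere
\end{align*}
\end{proof}

Next we determine the sign of $\Phi$. This is where the assumption $\Lambda\geq0$ is needed.

\begin{lemma}\label{positivity}
For $r_0<r<r_1$ we have $\Phi(r)\geq12\int_{r_0}^r\alpha^2\gamma s^3\,ds$. In particular, $\Phi(r)>0$ if $\gamma(r)>0$.
\end{lemma}

\begin{proof}
Let $\tilde K=K+\Lambda\sigma r^3/3$. By Appendix B,
\begin{equation}\label{mono}
\Phi'=6rK^2+6\alpha r^2\tilde K+12\alpha^2r^3\gamma+2\Lambda\sigma\alpha r^5 .
\end{equation}
By \eqref{K3} and \eqref{S1},
$$\tilde K'=2\alpha\gamma+\frac{2\sigma P}{r^2}+\frac{\Lambda\sigma'r^3}{3}\geq0 .$$
It therefore suffices to show that $K$ and $\Phi$ have nonnegative limits at $r_0$. At a regular center both limits are zero. At a horizon $K'$ is bounded, so $K$ has a limit $K_0$. We have $(N^2)'=2\sigma K/r^2$, and $N^2$ is positive and tends to zero at $r_0$. This forces $K_0\geq0$. Since $\alpha\to0$, we also get $\Phi\to r_0^2K_0^2\geq0$.
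\end{proof}

For $\eta\in C_c^\infty(r_0,r_1)$, let $a_\eta=(0,\eta u_0)$. By \eqref{S2} we have $[w,\eta u_0]_\kk=0$. Hence $d_A^*a_\eta=0$ and $\la\mathcal{H}a_\eta,a_\eta\ra=8\pi Q(a_\eta)$. The potential in $L$ is a symmetric matrix, so an integration by parts gives
$$Q(a_\eta)=\int\big(\alpha\eta'^2|u_0|^2+\eta^2\la Lu_0,u_0\ra\big)\,dr .$$
Since $|u_0|^2=\sigma\alpha r^2\gamma$, Lemma \ref{identity} and \eqref{norm} yield
\begin{equation}\label{Qeta}
Q(a_\eta)=\int\sigma\gamma\Big(\alpha^2r^2\eta'^2-\frac{\Phi}{r^4}\,\eta^2\Big)dr,\qquad \|a_\eta\|^2=8\pi\int\sigma\gamma r^2\eta^2\,dr .
\end{equation}

\begin{lemma}\label{cutoff}
Let $I$ be either $(r_0,r_1)$ or a component of $\{\gamma>0\}$. There are $\eta_j\in C_c^\infty(I)$ with $0\leq\eta_j\leq1$ and $\eta_j\to1$ on $I$, such that $\int\sigma\gamma\alpha^2r^2\eta_j'^2\,dr\to0$.
\end{lemma}

\begin{proof}
We treat each endpoint of $I$ separately.

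At a regular center or at a zero of $v$, we have $\gamma=O(d^2)$, where $d$ is the distance to the endpoint. A cutoff on $1/j<d<2/j$ contributes $O(1/j)$.

At a horizon we use the variable $x=\int dr/\alpha$, whose range is infinite. The integral becomes $\int\sigma r^2\alpha\gamma\,(d\eta/dx)^2dx$, and $\sigma r^2\alpha\gamma$ is bounded. A cutoff on $j<|x|<2j$ contributes $O(1/j)$.

At infinity, a cutoff on $j<r<2j$ contributes at most $C\int_j^{2j}\gamma\,dr$. This tends to zero because the mass is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $I$ be a component of $\{\gamma>0\}$. By Lemma \ref{positivity}, $\Phi>0$ on $I$. By \eqref{Qeta}, Lemma \ref{cutoff} and Fatou's lemma,
$$\limsup_jQ(a_{\eta_j})\leq-\int_I\sigma\gamma\,\Phi\,r^{-4}\,dr<0 .$$
So each component supports a smooth form $a_\eta$ with $\la\mathcal{H}a_\eta,a_\eta\ra<0$. Different components give disjoint supports, so $\mathcal{H}$ is negative definite on the span of these forms. The min-max principle and Theorem \ref{criterion} give (i). In particular, a non-Abelian equilibrium has a growing mode.

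(ii) The positivity of $\Phi$ is Lemma \ref{positivity}. The lowest eigenvalue $-\lambda^2$ of $\mathcal{H}$ is at most $8\pi Q(a_\eta)/\|a_\eta\|^2$. We apply Lemma \ref{cutoff} with $I=(r_0,r_1)$ and pass to the limit in \eqref{Qeta}.

(iii) Fix $\eta$ with $Q(a_\eta)<0$. Let $a(t)=\cos(t\sqrt{\mathcal{H}})\,a_\eta$, which solves $\ddot a+\mathcal{H}a=0$ with data $(a_\eta,0)$. By Lemma \ref{gauss}, the closed subspace $\ker d_A^*$ is invariant under $(\mathcal{H}+z)^{-1}$ for large $z$. It therefore reduces $\mathcal{H}$. So $d_A^*a(t)=0$, and $a(t)$ solves \eqref{lin}. Since $Q(a_\eta)<0$, there is a unit eigenvector $e$ of $\mathcal{H}$, with eigenvalue $-\lambda^2<0$, such that $\la a_\eta,e\ra\neq0$. Then $\|\dot a(t)\|\geq\lambda|\la a_\eta,e\ra|\sinh\lambda t$ for $t\geq0$.
\end{proof}

\textit{Remark.} For a generic action, $w$ can be taken real in a root basis \cite{BS}. Then $a_\eta$ lies in the gravitational sector, so the modes found here are additional to those of \cite{BS}.

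\section{Example: Abelian Equilibria}

\begin{proof}[Proof of Theorem \ref{abelian}]
Here $v=0$, $\Gamma=0$ and $\nabla P(w)=0$. If $P''(w)\geq0$, then $Q\geq0$ by \eqref{Q}. So $\mathcal{H}\geq0$, and by Theorem \ref{criterion} there is no growing mode.

Now suppose that $P''(w)e=-\kappa e$, with $\kappa>0$ and $|e|=1$. The inner endpoint is not a regular center, since otherwise $P(w)=0$ by Lemma \ref{ends} and $w$ would minimize $P$. Hence $x=\int dr/\alpha$ ranges over all of $\mathbb{R}$. Differentiating \eqref{Pinv} at the critical point $w$ gives $P''(w)[\chi,w]=0$ for all $\chi\in\kk$. So $e$ is orthogonal to these vectors, that is, $[w,e]_\kk=0$. For $a=(0,\eta e)$ we therefore have $d_A^*a=0$ and
$$Q(a)=\int_{\mathbb{R}}\Big(\Big(\frac{d\eta}{dx}\Big)^2-\frac{\kappa\sigma\alpha}{2r^2}\,\eta^2\Big)dx .$$
This is negative for $\eta=\eta_1(x/j)$ with $j$ large, where $\eta_1$ is a fixed cutoff equal to $1$ near $0$. Theorem \ref{criterion} gives a growing mode.
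\end{proof}

For example, $\la h,[w,Jw]\ra=|w|^2$ on $V$, so $P''(0)=-2\,\mathrm{Id}$. Hence the Reissner-Nordstr\"om black hole with $w=0$ has a spherical growing mode exactly when $V\neq0$. This is the spherical case of the monopole instability of Brandt and Neri \cite{BN}.

\section{Appendix A}

The spatial curvature of \eqref{ansatz} is
$$F=Dw\,dr\wedge d\theta+JDw\sin\theta\,dr\wedge d\varphi+\big([w,Jw]-h\big)\sin\theta\,d\theta\wedge d\varphi .$$
For $\hat g$ we have $|dr|^2=\alpha^2$ and $|d\theta|^2=N^2/r^2$. The volume element is $r^2(\alpha N^2)^{-1}\sin\theta\,dr\,d\theta\,d\varphi$. Since $J$ is an isometry of $V$, we obtain \eqref{norm} and
$$|F|^2_{\hat g}=2N^4\Big(\frac{\mu|Dw|^2}{r^2}+\frac{P-P_0}{r^4}\Big).$$
The Yang-Mills energy on $(\Sigma,\hat g)$ is thus
$$\int_\Sigma|F|^2=8\pi\int\Big(\alpha|Dw|^2+\frac{\sigma(P-P_0)}{r^2}\Big)dr ,$$
and its Euler-Lagrange equations at $c=0$ are \eqref{S2}. Replace $A$ by $A+\varepsilon a$, with $\hat g$ fixed, and compare the coefficients of $\varepsilon^2$ in the two integrands. On the left we get $|d_Aa|^2+\la F,[a\wedge a]\ra$, and on the right the first three terms of \eqref{Q}. The last term of \eqref{Q} comes from $\mathcal{G}$.

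Finally, for an invariant section $\chi$, formula \eqref{norm} gives
$$\la a,d_A\chi\ra_X=-4\pi\int\Big\la\Big(\frac{r^2b}{\sigma}\Big)'+\frac2\alpha[w,u]_\kk,\ \chi\Big\ra\,dr .$$
This identifies \eqref{L3} with $d_A^*\dot a=0$.

\section{Appendix B}

We verify \eqref{mono}. Put $S=\sigma m$. By \eqref{S1} and Lemma \ref{komar},
\begin{align*}
K'&=\frac2r(S-K)+4\alpha\gamma-2\Lambda\sigma r^2,\\
(2K-S)'&=\frac3r(S-K)+6\alpha\gamma-\frac{2\gamma S}{r}-4\Lambda\sigma r^2,\\
(\alpha r^3)'&=2rK+\alpha r^2(3-2\gamma),\\
(\sigma\alpha r^6)'&=2\sigma r^4K+6\sigma\alpha r^5 .
\end{align*}
Differentiating \eqref{KPhi}, we get
\begin{align*}
\Phi'={}&2rK^2+4rK(S-K)+8\alpha\gamma r^2K-4\Lambda\sigma r^4K\\
&+(2K-S)\big(4rK+6\alpha r^2-4\alpha\gamma r^2\big)\\
&+6\alpha r^2(S-K)+12\alpha^2r^3\gamma-4\alpha\gamma r^2S-8\Lambda\sigma\alpha r^5\\
&+4\Lambda\sigma r^4K+12\Lambda\sigma\alpha r^5 .
\end{align*}
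All terms that contain $S$, $\gamma K$ or $\Lambda K$ cancel. This leaves
$$\Phi'=6rK^2+6\alpha r^2K+12\alpha^2r^3\gamma+4\Lambda\sigma\alpha r^5,$$
which is \eqref{mono}.

\end{document}
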